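\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Right limits and the Poisson formula]{Right limits of Jacobi matrices and the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Remling's theorem that every right limit of a Jacobi matrix is reflectionless on the essential support of the absolutely continuous spectrum. After a Cayley transform, the Poisson formula expresses the right $m$ function as an exact average of conjugated left $m$ functions, taken over all values of the first diagonal entry. Right limits do not depend on this entry, and the theorem follows by dominated convergence. Neither value distribution theory nor hyperbolic geometry is used. The Oracle Theorem and the Breimesser-Pearson Theorem are recovered as consequences.
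\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
Let $J$ be a Jacobi matrix on a half line,
\[
(Ju)(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n).
\]
Remling \cite{Rem} proved that absolutely continuous spectrum forces the coefficients of $J$ to become reflectionless at infinity; see Theorem \ref{Tmain} below. This carries much of Kotani's theory of ergodic operators \cite{Kot,Kotfin} over to individual operators. Our aim is to give a simple proof of this theorem.

In \cite{Rem}, the theorem is deduced from a result of Breimesser and Pearson \cite{BP1,BP2} on the value distribution of $m$ functions. The later treatments and extensions that we know of take the same route. These include \cite[Chapter 7]{Sim} for Jacobi matrices, \cite{BRZ} for CMV matrices, \cite[Sect.~6]{BLY} and \cite[Sect.~4]{Remrefl} for canonical systems, and the recent papers \cite{Ach,CF} on matrix valued coefficients. The proof given here goes directly to the reflectionless condition. It rests on one identity, \eqref{key} below, and two routine convergence lemmas.

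\subsection{Notation}
For $C>0$, let $Q_C=[(C+1)^{-1},C+1]\times[-C,C]$. We use the norm $|(a,b)|=|a|+|b|$ on $\R^2$. As in \cite{Rem}, a \textit{bounded potential} is a sequence $V(n)=(a(n),b(n))$ with values in some $Q_C$. Schr\"odinger operators are the case $a\equiv1$. The domain of $V$ is either $\Z$ or a half line $\{k,k+1,\ldots\}$, and the half line is $\Z_+=\{1,2,\ldots\}$ unless $V$ has been shifted.

For a half line potential, $\Sigma_{ac}(V)$ is the set where the absolutely continuous part of the spectral measure of $J$ and $\delta_1$ has positive density. It is defined up to Lebesgue null sets. We write $|A|$ for the Lebesgue measure of $A\subset\R$ and $\C^+$ for the upper half plane. A \textit{Herglotz function} is a holomorphic map $\C^+\to\C^+$.

\subsection{The Oracle Theorem}
The best known consequence of Remling's theorem can be stated without any mention of $m$ functions.

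\begin{Theorem}[The Oracle Theorem \cite{Rem}]
\label{Tor}
Fix $C,\epsilon>0$ and a Borel set $A\subset\R$ with $|A|>0$. There are $L\in\N$ and a smooth map $\Delta:Q_C^{L+1}\to Q_C$ such that every $V:\Z_+\to Q_C$ with $\Sigma_{ac}(V)\supset A$ satisfies
\[
\left|V(n+1)-\Delta(V(n-L),\ldots,V(n))\right|<\epsilon
\]
for all sufficiently large $n$.
\end{Theorem}

\begin{Corollary}[\cite{Rem}]
A half line potential $V$ with finite range and $|\Sigma_{ac}(V)|>0$ is eventually periodic.
\end{Corollary}
\begin{proof}
As in \cite{Rem}, take $A=\Sigma_{ac}(V)$ and let $2\epsilon$ be smaller than all distances between distinct values of $V$. For large $n$, each block $(V(n-L),\ldots,V(n))$ then determines the next one, and some block must occur twice.
\end{proof}

\subsection{The basic result}
For potentials $V_j$ and a whole line potential $W$, we write $V_j\to W$ if, for every $n\in\Z$, the value $V_j(n)$ is defined for large $j$ and tends to $W(n)$. Let $(S^kV)(n)=V(n+k)$. The \textit{right limits} of $V$ are the elements of
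\[
\omega(V)=\{W: S^{n_j}V\to W\textrm{ for some sequence }n_j\to\infty\}.
\]
Cutting a whole line potential $W$ between $0$ and $1$ produces two half line $m$ functions $M_\pm$. These are Herglotz functions, whose definition is recalled in Sect.~2.

\begin{Definition}
A bounded whole line potential $W$ is \textit{reflectionless} on a Borel set $A\subset\R$ if the boundary values of $M_\pm$ satisfy
\[
M_+(t)=-\overline{M_-(t)}\quad\textrm{for almost every }t\in A.
\]
The set of these potentials is denoted by $\mathcal R(A)$.
\end{Definition}

Here is the main theorem of \cite{Rem} (Theorem 1.4 in the journal version).

\begin{Theorem}[Remling]
\label{Tmain}
Every bounded half line potential $V$ satisfies
\[
\omega(V)\subset\mathcal R(\Sigma_{ac}(V)).
\]
\end{Theorem}

We start from the same observations as Breimesser-Pearson and Remling. If $V$ is cut at $n$, the functions $m_+(n,z)$ and $-m_-(n,z)$ obey the same recursion in $n$, with different initial values, and for $z\in\C^+$ the second one forgets its initial value as $n\to\infty$. The difficulty is that we need a conclusion at real energies $t$, where the initial value $m(t)$ of $m_+$ is only a measurable function of $t$.

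In the known proof, $m(t)$ is approximated by a step function, and the error is followed in the hyperbolic metric. One then moves to $t+iy$ with an error that is uniform in $n$, and removes the non-real initial values by a contraction estimate. The outcome is a statement about value distributions, which has to be translated back; see \cite[Appendix A and Sects.~2, 3]{Rem}.

We replace these steps by the Poisson formula in the initial value. It turns the single initial value $m(t)\in\C^+$ into an average over \textit{real} initial values $x$ that do not depend on $t$. All of the dependence on $m(t)$ moves into a weight that does not depend on $n$, so there is no error to estimate. A real initial value is simply a change of $b(1)$, and such a change does not affect right limits.

This use of the Poisson formula is the step that we believe to be new. The ingredients are old. Averaging over boundary conditions goes back at least to Javrjan \cite{Jav}, and it appears in \cite[Sect.~2]{Rem}, where it serves to compare notions of convergence. That a Cauchy distributed diagonal entry acts like a complex one is the idea behind Lloyd's model \cite{Llo}. The reflectionless condition is written in terms of Schur functions in \cite{BLY,BRZ}. Weak convergence of boundary values (of logarithms of Herglotz functions) is the main tool for the semicontinuity theorem of \cite{Remrefl}. Our Lemma \ref{Lweak} is a textbook fact, which takes the place of the uniform estimate \cite[Lemma A.1]{Rem}.

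\subsection{Organization of this paper}
Sect.~2 contains definitions and the two convergence lemmas, and Theorem \ref{Tmain} is proved in Sect.~3. Nothing after that is needed for this proof. In Sect.~4 we deduce the Oracle Theorem, and in the appendix the Breimesser-Pearson Theorem. The remaining applications in \cite{Rem}, such as the Denisov-Rakhmanov theorem for finite gap sets, follow from Theorem \ref{Tmain} as explained there.

\section{Convergence of $m$ functions}

For a function $h$ on $\C^+$ and $t\in\R$, we write $h(t)=\lim_{y\to0+}h(t+iy)$. The Poisson kernel
\[
K_w(x)=\frac1\pi\,\frac{\im w}{|x-w|^2}\qquad(w\in\C^+,\ x\in\R)
\]
is a probability density in $x$. We use two classical facts about boundary values; see \cite[Chapters I, II]{Gar} and \cite[Appendix B]{Tes}.

\begin{itemize}
\item[(F1)] The formula $h(w)=\int u(x)K_w(x)\,dx$ is a bijection from $u\in L_\infty(\R)$ onto the bounded (complex valued) harmonic functions $h$ on $\C^+$, and $h(t)=u(t)$ almost everywhere.
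\item[(F2)] Herglotz functions have finite boundary values almost everywhere. If $m(z)=\int(t-z)^{-1}\,d\rho(t)$ for a finite positive measure $\rho$, then $d\rho_{ac}=\pi^{-1}\im m(t)\,dt$.
\end{itemize}

\begin{Lemma}
\label{Lweak}
Let $h_j,h$ be harmonic on $\C^+$ and bounded by $1$ in absolute value. If $h_j\to h$ pointwise on $\C^+$, then
\[
\int g(t)h_j(t)\,dt\to\int g(t)h(t)\,dt\quad\textrm{for all }g\in L_1(\R).
\]
\end{Lemma}
\begin{proof}
The $g$ for which this holds form a closed subspace of $L_1(\R)$, by the uniform bound. By (F1), it contains every $K_w$. If $u\in L_\infty(\R)$ annihilates this subspace, then the Poisson integral of $u$ vanishes, so $u=0$. By the Hahn-Banach Theorem, the subspace is all of $L_1(\R)$.
\end{proof}

We normalize the $m$ functions as in \cite{Rem}. For a bounded potential $V$ and $z\in\C^+$, consider the equation
\begin{equation}
\label{je}
a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n)=zf(n)
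\end{equation}
for $n$ in the domain of $V$. Let $f_+\not=0$ be a solution that is square summable near $+\infty$. On the whole line, let $f_-\not=0$ be a solution that is square summable near $-\infty$. On a half line $\{k,k+1,\ldots\}$, we put $a(k-1)=1$ and require $f_-(k-1)=0$ instead. These solutions are unique up to constant factors \cite[Chapter 2]{Tes}. Define
\begin{equation}
\label{defm}
m_\pm(n,z)=m^V_\pm(n,z)=\mp\frac{f_\pm(n+1)}{a(n)f_\pm(n)}.
\end{equation}
Clearly $m_\pm^V(n,\cdot)=m_\pm^{S^nV}(0,\cdot)$. For a whole line potential $W$, we set $M_\pm=m^W_\pm(0,\cdot)$.

Let $J_n^+$ and $J_n^-$ be the truncations of $J$ to the sites $>n$ and $\le n$, respectively. By \eqref{je}, the corresponding restrictions of $f_\pm$ satisfy
\[
(J_n^+-z)f_+=-a(n)f_+(n)\delta_{n+1},\qquad (J_n^--z)f_-=-a(n)f_-(n+1)\delta_n.
\]
Therefore
\begin{equation}
\label{res}
\begin{split}
m_+(n,z)&=\langle\delta_{n+1},(J_n^+-z)^{-1}\delta_{n+1}\rangle,\\
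-1/m_-(n,z)&=a(n)^2\langle\delta_n,(J_n^--z)^{-1}\delta_n\rangle,
\end{split}
\end{equation}
and $m_\pm(n,\cdot)$ are Herglotz functions. On $\Z_+$, this applies to $m_+$ for $n\ge0$ and to $m_-$ for $n\ge1$.

To obtain bounded functions, we compose with the Cayley transform
\[
\varphi(w)=\frac{w-i}{w+i},\qquad\varphi(\infty)=1.
\]
It is a homeomorphism from $\C^+\cup\R\cup\{\infty\}$ onto the closed unit disk, and $\varphi(-\overline w)=\overline{\varphi(w)}$. Thus $W\in\mathcal R(A)$ if and only if
\begin{equation}
\label{refl}
\int_A g(t)\,\varphi(M_+(t))\,dt=\int_A g(t)\,\overline{\varphi(M_-(t))}\,dt\quad\textrm{for all }g\in L_1(A).
\end{equation}

\begin{Lemma}
\label{Lconv}
Suppose that the potentials $V_j$ take values in a common $Q_C$ and that $V_j\to W$. Then $m_\pm^{V_j}(0,z)\to M_\pm(z)$ for all $z\in\C^+$, and
\[
\int g(t)\,\varphi\bigl(m_\pm^{V_j}(0,t)\bigr)\,dt\to\int g(t)\,\varphi(M_\pm(t))\,dt\quad\textrm{for all }g\in L_1(\R).
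\]
\end{Lemma}
\begin{proof}
Let $H_j$ and $H$ be the operators $J_0^-$ of $V_j$ and $W$. If $H_j$ is a finite matrix, extend it by zero to $\ell_2(\{n\le0\})$. These operators are self-adjoint and uniformly bounded, and $H_j\delta_n\to H\delta_n$ for each $n$. So $H_j\to H$ strongly, and the resolvent identity gives
\[
\left\|(H_j-z)^{-1}\delta_0-(H-z)^{-1}\delta_0\right\|\le\frac{1}{\im z}\left\|(H-H_j)(H-z)^{-1}\delta_0\right\|\to0.
\]
The same argument applies to $J_0^+$ and $\delta_1$. The first claim now follows from \eqref{res}, and the second from Lemma \ref{Lweak}.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

Let $V$ be a bounded potential on $\Z_+$, and put $m=m_+(0,\cdot)$. By \eqref{res} and (F2), we can represent $\Sigma_{ac}(V)$ by the Borel set
\[
\Sigma=\{t\in\R: m(t)\textrm{ exists and lies in }\C^+\}.
\]
For real $x\not=0$, let $V^x$ be the potential obtained from $V$ by replacing $b(1)$ with $b(1)-1/x$. We write $m_-^x$ for its left $m$ function.

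\begin{Lemma}
\label{Lkey}
For all $n\ge1$ and $t\in\Sigma$,
\begin{equation}
\label{key}
\varphi(m_+(n,t))=\int_{-\infty}^{\infty}\overline{\varphi(m_-^x(n,t))}\,K_{m(t)}(x)\,dx.
\end{equation}
\end{Lemma}
\begin{proof}
Consider the linear fractional transformations
\[
T_n(z)w=\frac{b(n)-z-1/w}{a(n)^2},\qquad P_n(z)=T_n(z)\circ\cdots\circ T_1(z).
\]
Dividing \eqref{je} by $f(n)$, we find for $z\in\C^+$ that
\begin{align}
\label{ric}
m_+(n,z)&=T_n(z)\,m_+(n-1,z)&&(n\ge1),\\
\nonumber
-m_-^x(n,z)&=T_n(z)\bigl(-m_-^x(n-1,z)\bigr)&&(n\ge2),\\
\nonumber
-m_-^x(1,z)&=\frac{b(1)-1/x-z}{a(1)^2}=T_1(z)x.
\end{align}
Hence
\[
m_+(n,z)=P_n(z)m(z),\qquad -m_-^x(n,z)=P_n(z)x.
\]
As a map into the Riemann sphere, $P_n(z)w$ is jointly continuous in $(z,w)$. So both formulae remain valid for $z=t\in\Sigma$, if we allow the value $\infty$.

For real $t$, each $T_n(t)$ maps $\C^+$ and $\R\cup\{\infty\}$ onto themselves. The function $h(w)=\varphi(P_n(t)w)$ is therefore bounded and holomorphic on $\C^+$ and continuous up to $\R$, with
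\[
h(m(t))=\varphi(m_+(n,t)),\qquad h(x)=\varphi(-m_-^x(n,t))=\overline{\varphi(m_-^x(n,t))}.
\]
So \eqref{key} is the Poisson formula (F1) for $h$ at the point $m(t)\in\C^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Suppose that $n_j\to\infty$ and $S^{n_j}V\to W$. Given $g\in L_1(\Sigma)$, put $g_x(t)=g(t)K_{m(t)}(x)$ for $t\in\Sigma$. Since $K_{m(t)}$ is a probability density,
\begin{equation}
\label{gx}
\int g_x(t)\,dx=g(t),\qquad\int\|g_x\|_{L_1(\Sigma)}\,dx=\|g\|_{L_1(\Sigma)}<\infty.
\end{equation}
Multiply \eqref{key} by $g(t)$ and integrate. By Fubini's Theorem,
\begin{equation}
\label{int}
\int_\Sigma g(t)\,\varphi(m_+(n_j,t))\,dt=\int_{-\infty}^{\infty}\left(\int_\Sigma g_x(t)\,\overline{\varphi(m_-^x(n_j,t))}\,dt\right)dx.
\end{equation}

Let $j\to\infty$. By Lemma \ref{Lconv}, the left-hand side tends to $\int_\Sigma g\,\varphi(M_+)\,dt$. On the right-hand side, fix an $x\not=0$ with $g_x\in L_1(\Sigma)$; by \eqref{gx}, almost every $x$ qualifies. The potential $V^x$ is bounded and differs from $V$ at one site only, so $S^{n_j}V^x\to W$, with the \textit{same} limit $W$. By Lemma \ref{Lconv} (with a $C$ that depends on $x$), the inner integral tends to $\int_\Sigma g_x\,\overline{\varphi(M_-)}\,dt$. For all $j$, its absolute value is at most $\|g_x\|_{L_1(\Sigma)}$, which is integrable in $x$. Dominated convergence, Fubini's Theorem and \eqref{gx} now give
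\[
\int_\Sigma g\,\varphi(M_+)\,dt=\int_{-\infty}^{\infty}\left(\int_\Sigma g_x\,\overline{\varphi(M_-)}\,dt\right)dx=\int_\Sigma g\,\overline{\varphi(M_-)}\,dt.
\]
This is \eqref{refl}, so $W\in\mathcal R(\Sigma)$.
\end{proof}

Absolutely continuous spectrum is used at exactly one point. If $m(t)$ is real, the measure $K_{m(t)}(x)\,dx$ degenerates to a point mass that moves with $t$. There are then no test functions $g_x$, and we cannot hold $x$ fixed while integrating over $t$, as we did in \eqref{int}.

\section{Proof of the Oracle Theorem}

As in \cite[Sect.~4]{Rem}, which adapts ideas of Kotani, the proof depends on two properties of reflectionless potentials. We then use the Stone-Weierstrass Theorem in place of the covering construction given there. Equip $Q_C^\Z$ with the product topology, which is compact and metrizable, and let $\mathcal R^C(A)=\mathcal R(A)\cap Q_C^\Z$.

We need one more classical fact \cite[Chapter II]{Gar}.
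\begin{itemize}
\item[(F3)] A bounded holomorphic function on $\C^+$ whose boundary values vanish on a set of positive measure is identically zero.
\end{itemize}

\begin{Proposition}
\label{PR}
Let $|A|>0$.\\
(a) $\mathcal R^C(A)$ is compact;\\
(b) Two elements of $\mathcal R^C(A)$ that agree for $n\le0$ are equal.
\end{Proposition}
\begin{proof}
(a) By Lemma \ref{Lconv}, for each $g$ both sides of \eqref{refl} are continuous functions of $W\in Q_C^\Z$. So $\mathcal R^C(A)$ is closed.

(b) The two potentials have the same $M_-$, by \eqref{res}. Their functions $\varphi\circ M_+$ then agree almost everywhere on $A$, and so on all of $\C^+$, by (F3). It remains to recall why $M_+$ determines $W(n)$ for $n\ge1$. By \eqref{ric} and \eqref{res},
\[
\frac{1}{m_+(n-1,z)}=b(n)-z-a(n)^2m_+(n,z)=b(n)-z+\frac{a(n)^2}{z}+O(|z|^{-2})
\]
as $|z|\to\infty$. Thus $m_+(n-1,\cdot)$ determines $b(n)$, $a(n)$ and $m_+(n,\cdot)$, and we can use induction.
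\end{proof}

\begin{proof}[Proof of Theorem \ref{Tor}]
If $V$ satisfies the hypotheses, then $\omega(V)$ is non-empty by compactness, and $\omega(V)\subset\mathcal R^C(A)$ by Theorem \ref{Tmain}. So we may assume that $\mathcal R^C(A)\not=\emptyset$.

By Proposition \ref{PR}, the real polynomials in the coordinates $a(n),b(n)$, $n\le0$, separate the points of the compact space $\mathcal R^C(A)$. The Stone-Weierstrass Theorem yields an $L\in\N$ and a polynomial map $p:(\R^2)^{L+1}\to\R^2$ with
\[
|W(1)-p(W(-L),\ldots,W(0))|<\epsilon/2\qquad(W\in\mathcal R^C(A)).
\]
Truncate the two components of $p$ so that its values lie in $Q_C$. This does not increase the error, because $W(1)\in Q_C$. Then convolve with a smooth probability density of sufficiently small support. Since $Q_C$ is convex, we obtain a smooth map $\Delta$ with values in $Q_C$ such that
\begin{equation}
\label{or}
|W(1)-\Delta(W(-L),\ldots,W(0))|<\epsilon\qquad(W\in\mathcal R^C(A)).
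\end{equation}
It depends only on $C$, $\epsilon$ and $A$.

Suppose that the asserted inequality fails for some admissible $V$ along a sequence $n_j\to\infty$. On a subsequence, $S^{n_j}V\to W\in\mathcal R^C(A)$. By the continuity of $\Delta$, this $W$ violates \eqref{or}.
\end{proof}

For Schr\"odinger operators, an oracle $[-C,C]^{L+1}\to[-C,C]$ is obtained by setting all the $a$'s equal to $1$ and keeping the second component of $\Delta$.

\appendix
\section{The Breimesser-Pearson Theorem}

We close by showing that the value distribution theorem, in the uniform version \cite[Theorem 3.1]{Rem}, follows from what we have proved. For $w\in\C^+$ and a Borel set $B\subset\R$, let $\omega_w(B)=\int_BK_w(x)\,dx$. If $F$ is a Herglotz function, then $\omega_{F(t)}(B)$ denotes the boundary value of the bounded harmonic function $z\mapsto\omega_{F(z)}(B)$.

\begin{Theorem}[Breimesser-Pearson]
Let $V$ be a bounded half line potential and $A\subset\Sigma_{ac}(V)$ a Borel set. Then
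\[
\lim_{n\to\infty}\sup_B\left|\int_A\omega_{m_+(n,t)}(B)\,dt-\int_A\omega_{m_-(n,t)}(-B)\,dt\right|=0.
\]
\end{Theorem}
\begin{proof}
By compactness, it suffices to show that the difference tends to zero along any sequence $(n_j,B_j)$ with $n_j\to\infty$ and $S^{n_j}V\to W$. The harmonic functions
\[
h_j^\pm(z)=\omega_{m_\pm(n_j,z)}(\pm B_j)-\omega_{M_\pm(z)}(\pm B_j)
\]
are bounded by $1$ in absolute value. They tend to zero pointwise, by Lemma \ref{Lconv} and the continuity of $w\mapsto K_w\in L_1(\R)$. Since $J$ is bounded, $|A|<\infty$, and Lemma \ref{Lweak} gives $\int_Ah_j^\pm(t)\,dt\to0$.

It remains to check that $\omega_{M_+(t)}(B_j)=\omega_{M_-(t)}(-B_j)$ almost everywhere on $A$. By Theorem \ref{Tmain}, $M_+=-\overline{M_-}$ almost everywhere on $A$. Where these values are real, the Herglotz function $M_++M_-$ has boundary value zero. This happens only on a null set, by (F3) applied to $1+\varphi(M_++M_-)$. So $M_\pm(t)\in\C^+$ for almost every $t\in A$, and there $\omega_{M_\pm(t)}$ is obtained by substituting $w=M_\pm(t)$ in $\omega_w$. The claim follows from $K_{-\overline w}(x)=K_w(-x)$.
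\end{proof}

\end{document}
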